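\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Las Vegas Computability, Nash Equilibria and Zeros: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IN{\mathbb{N}}
\def\IZ{\mathbb{Z}}
\def\IQ{\mathbb{Q}}
\def\IR{\mathbb{R}}
\def\In{\subseteq}
\def\WWKL{\mathsf{WWKL}}
\def\sWWKL{{*}\mbox{-}\mathsf{WWKL}}
\def\IVT{\mathsf{IVT}}
\def\NASH{\mathsf{NASH}}
\def\PC{\mathsf{PC}}
\def\CC{\mathsf{CC}}
\newcommand{\PCg}[2]{\mathsf{P}_{>#1}\mathsf{C}_{#2}}
\def\leqW{\leq_{\mathrm{W}}}
\def\nleqW{\not\leq_{\mathrm{W}}}
\def\equivW{\equiv_{\mathrm{W}}}
\def\leqSW{\leq_{\mathrm{sW}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

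\begin{abstract}
Brattka, Gherardi and H\"olzl proved that Nash equilibria of bi-matrix games
are Las Vegas computable, and that zeros of continuous functions with a sign
change are not, even with finitely many mind changes, although the jump of Weak
Weak K\H{o}nig's Lemma suffices to find them. We give short direct proofs.
For equilibria it is enough to list the field generated by the payoffs, since a
Las Vegas machine can hit any member of a list exactly with positive
probability. For zeros we combine Fatou's Lemma with the fact that a finite
measure has only countably many atoms. The same use of Fatou's Lemma gives the
strict hierarchy of success probabilities.
\end{abstract}

\maketitle

\begin{footnotesize}
\setcounter{tocdepth}{1}
\tableofcontents
\end{footnotesize}

\section{Introduction}

Why do coin tosses help to find a Nash equilibrium, but not a zero of a
continuous function? In both problems a wrong answer can be refuted in finite
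time, and in both the right answers depend discontinuously on the input.

The difference was discovered by Brattka, Gherardi and H\"olzl \cite{BGH15}.
Their \emph{Las Vegas machines} read an infinite input and a random advice.
Such a machine has to write a correct infinite output with positive
probability, and it has to report failure after finite time whenever the advice
is unsuccessful. Las Vegas computability amounts to Weihrauch reducibility to
Weak Weak K\H{o}nig's Lemma $\WWKL$. If finitely many mind changes are allowed as
well, then positive choice $\PC_{\IN\times2^\IN}$ takes the place of $\WWKL$.
The main theorem locates the Nash equilibrium problem $\NASH$ and the
Intermediate Value Theorem $\IVT$ with respect to these classes.

\begin{theorem}[Brattka, Gherardi and H\"olzl]
\label{thm:main}
The following hold:
\begin{enumerate}
\item $\NASH\leqW\WWKL$,
\item $\IVT\nleqW\PC_{\IN\times2^\IN}$, and hence $\IVT\nleqW\WWKL$,
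\item $\IVT\leqW\WWKL'$.
\end{enumerate}
\end{theorem}

In \cite{BGH15} statement (1) rests on Pauly's classification of $\NASH$ by
robust division \cite{Pau10}, which carries most of the work. It is combined with
a Las Vegas algorithm for robust division and with closure under products.
Crook and Pauly \cite{CP21} extended (1) to any number of players, by means of
cylindrical algebraic decomposition and closure under composition.
Statement (2) is proved in \cite{BGH15} in two stages. An inductive construction,
which keeps track of measures and moduli of continuity, treats $\WWKL$.
Mind changes are then removed with a factorization of $\PC_{\IN\times2^\IN}$, a
proof that connected choice is a total fractal, and an elimination theorem of
Le Roux and Pauly \cite{LP15}. We know of no simpler earlier proofs of (1) or~(2).

We use none of these results. Two elementary lemmas take their place.
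In Section~\ref{sec:candidates} we show that, for bounded problems with
refutable answers,
\[\mbox{a computable list that contains a solution yields a Las Vegas algorithm.}\]
The list may be infinite and no test for zero is needed to produce it.
So for (1) it suffices to know that some equilibrium lies in the field generated
by the payoffs.

In Section~\ref{sec:limits} we show that, if inputs $p_n$ converge to $p$ and all
their solutions lie in a closed set $C$, then
\[\limsup_{n\to\infty}\ \Pr(\mbox{success on $p_n$})
  \leq\Pr(\mbox{success on $p$ with output in $C$}).\]
For (2) we let $C$ be a single point that the machine produces with
probability zero on input $p$. No compactness of the advice space is involved,
so mind changes need no separate treatment. The same inequality shows in a few
lines that lower bounds on the success probability form a strict hierarchy,
another main result of \cite{BGH15}, found independently by Dorais et al.\
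\cite{DDH+16}.

Sections~\ref{sec:IVT} and \ref{sec:NASH} contain the proof of
Theorem~\ref{thm:main}. For (3) we keep the algorithm of \cite{BGH15}, which is
already simple. We also recover the accompanying results that $\NASH$ admits no
computable positive bound on the success probability and that $\NASH$ and $\IVT$
are incomparable. Apart from textbook facts, the only outside result needed for
all this is Nash's existence theorem \cite{Nas51}.

\section{Preliminaries}

In this section we fix our conventions. A general reference is \cite{BGP21}.

\subsection*{Names and Reductions}

A \emph{problem} is a partial multi-valued function whose instances and solutions
are given by names in $\IN^\IN$. We write $f\leqW g$ if there are computable
partial maps $K,H$ with the following property: if $p$ names an instance of $f$,
then $K(p)$ names an instance of $g$, and $H(p,q)$ names a solution of the former
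whenever $q$ names a solution of the latter. We write $f\leqSW g$ if $H$ can be
chosen independent of $p$. We often identify an output with the point it names.

Points of $\IN^\IN$ are their own names. A name of $x\in\IR^d$ is a sequence of
rational vectors $v_i$ with $\|v_i-x\|<2^{-i}$ in the maximum norm. A finite
prefix of a name imposes an open condition on $x$. Therefore:
\begin{equation}
\label{eq:open}
\mbox{if $x_n\to x$ and $q$ names $x$, then the $x_n$ have names $q_n$ with $q_n\to q$.}
\end{equation}
A name of a closed set is a list of basic open sets that exhaust its complement.
The list may contain pauses. Preimages of closed sets under computable maps can
be computed from such names.

\subsection*{Choice Problems}

For a space $X$ with a Borel measure, $\PCg{\varepsilon}{X}$ is the problem of
finding a point in a given closed set of measure greater than $\varepsilon$, and
$\PC_X:=\PCg{0}{X}$. We use the uniform measure on $2^\IN$, the counting measure
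on $\IN$ and the Lebesgue measure on $[0,1]$. The binary expansion map
$\rho:2^\IN\to[0,1]$ is computable and preserves measure, so taking preimages
shows $\PCg{\varepsilon}{[0,1]}\leqSW\PCg{\varepsilon}{2^\IN}$.

The problem $\WWKL$ asks for a path through a binary tree $T$ whose set $[T]$ of
paths has positive measure. Trees and closed subsets of $2^\IN$ can be computed
from each other, so $\WWKL\equivW\PC_{2^\IN}$. In $\sWWKL$ the input includes a
number $k$ such that $[T]$ has measure greater than $2^{-k}$. In the jump
$\WWKL'$ the tree is given only as the pointwise limit of a sequence.

\subsection*{Las Vegas Machines}

\begin{definition}[Las Vegas machine \cite{BGH15}]
Let $R\In\IN^\IN$ carry a Borel measure $\mu$. A \emph{Las Vegas machine over $R$}
for a problem $f$ computes, from each name $p$ of an instance,
\begin{enumerate}
\item a closed set $S_p\In R$ of successful advices with $s(p):=\mu(S_p)>0$,
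\item a solution $M(p,r)$, when it is also given some $r\in S_p$.
\end{enumerate}
We call $f$ \emph{Las Vegas computable} if it has such a machine over $2^\IN$.
\end{definition}

If we read $K(p)$ as a name of $S_p$ and $H$ as $M$, this is exactly the statement
$f\leqW\PC_R$. Reductions to $\PCg{\delta}{R}$ correspond to machines with
$s(p)>\delta$ for all $p$.

\section{Lists of Candidates}
\label{sec:candidates}

In this section we prove the lemma behind Theorem~\ref{thm:main}(1).
One would like to pick the $i$--th candidate of a list when the first head comes
after $i$ tails. But then the advice consisting of tails only yields neither an
output nor a failure. The remedy is to approximate a random point while waiting.
This idea comes from the algorithm for robust division in \cite{BGH15}.
Finite lists of candidates are used in \cite{CP21}, where they are produced with
the help of an oracle.

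\begin{lemma}[Candidates]
\label{lem:candidates}
Let $f$ be a problem such that from each name of an instance one can compute
a number $d$ and
\begin{enumerate}
\item the set of solutions, as a closed subset of $\IR^d$ contained in $[0,1]^d$,
\item a sequence $(c_i)_i$ in $\IR^d$ that contains a solution.
\end{enumerate}
Then $f$ is Las Vegas computable.
\end{lemma}
\begin{proof}
Split the advice $r$ into $d+1$ independent sequences. Let $i\in\IN\cup\{\infty\}$
be the number of leading zeros of the first one. Via $\rho$, the others give a
uniformly distributed point $u\in[0,1]^d$. Starting from $u$, move each coordinate
towards that of $c_i$ by at most $2^{-i}$:
\[M(p,r)_j:=\max\bigl(u_j-2^{-i},\ \min(c_{i,j},\ u_j+2^{-i})\bigr),\]
and let $M(p,r):=u$ if $i=\infty$. This is computable for every $r$. Indeed, the
first $k$ bits of the first sequence either reveal $i$ or show that $M(p,r)$ is
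within $2^{-k}$ of $u$. Hence we can compute the closed set
$S_p:=\{r:M(p,r)\mbox{ is a solution}\}$.

Let $c_l$ be a solution. If $i=l$ and $\|u-c_l\|\leq2^{-l}$, then $M(p,r)=c_l$.
As $c_l\in[0,1]^d$, this event has probability at least $2^{-l-1}\cdot2^{-ld}>0$.
\end{proof}

\section{Success Probabilities under Limits}
\label{sec:limits}

In this section we prove the lemma behind Theorem~\ref{thm:main}(2). It is the
usual argument for the closed set inequality in the Portmanteau Theorem of
probability theory.

Consider a Las Vegas machine over a probability space $(R,\mu)$, with outputs in
$Y\In\IR^d$ or $Y=2^\IN$. Since $M(p,\cdot)$ is continuous on $S_p$, we can define
the \emph{output distribution}
\[\nu_p(C):=\mu\{r\in S_p:M(p,r)\in C\}.\]
It is a Borel measure on $Y$ of total mass $s(p)\leq1$. In particular,
$\nu_p(\{y\})=0$ for all but countably many $y$.

\begin{lemma}[Limits]
\label{lem:limits}
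Let $p_n$ and $p$ be names of instances with $p_n\to p$. Let $C\In Y$ be a closed
set that contains every solution for every $p_n$. Then
\[\limsup_{n\to\infty}s(p_n)\leq\nu_p(C).\]
In particular, the case $C=Y$ shows that $s$ is upper semi-continuous.
\end{lemma}
\begin{proof}
Let $r\in S_{p_n}$ for infinitely many $n$. A failure of $r$ on $p$ would be
reported after reading a finite prefix of $p$, so $r\in S_p$. By continuity,
$M(p,r)$ is the limit of the points $M(p_n,r)\in C$ along these $n$, so
$M(p,r)\in C$. Fatou's Lemma now gives
$\limsup_n\mu(S_{p_n})\leq\mu(\limsup_nS_{p_n})\leq\nu_p(C)$.
\end{proof}

As a first application we obtain the hierarchy theorem of \cite{BGH15,DDH+16}.
Here and below, the device of withholding information from the machine for a long
time is the same as in \cite{BGH15}.

\begin{theorem}[Hierarchy]
Let $\varepsilon,\delta\in[0,1]$ and let $X$ be $2^\IN$ or $[0,1]$. Then
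$\PCg{\varepsilon}{X}\leqSW\PCg{\delta}{X}$ if $\varepsilon\geq\delta$, and
$\PCg{\varepsilon}{X}\nleqW\PCg{\delta}{X}$ if $\varepsilon<\delta$.
\end{theorem}
\begin{proof}
If $\varepsilon\geq\delta$, then the first problem is a restriction of the second.
Let $\varepsilon<t<\delta$. A reduction would give a machine over $2^\IN$ for
$\PCg{\varepsilon}{X}$ with $s>\delta$ everywhere. Let $p$ be the name of $X$ that
consists of pauses only. Map $X$ onto the circle $\IR/\IZ$ in the natural way, and
let $C_\theta\In X$ be the preimage of the closed arc $\theta+[0,t]$. It has measure
$t$, so it is an instance. By Fubini's Theorem,
$\int_0^1\nu_p(C_\theta)\,{\rm d}\theta=t\cdot\nu_p(X)\leq t$.
Fix $\theta$ with $\nu_p(C_\theta)\leq t$, and let $p_n$ be a name of $C_\theta$ that
starts with $n$ pauses. Then $p_n\to p$, and Lemma~\ref{lem:limits} gives
$\limsup_ns(p_n)\leq t<\delta$, a contradiction.
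\end{proof}

\section{Zeros of Continuous Functions}
\label{sec:IVT}

In this section we prove parts (2) and (3) of Theorem~\ref{thm:main}.
The problem $\IVT$ asks for a zero of a given continuous $g:[0,1]\to\IR$ with
$g(0)g(1)<0$. Let $\CC$ be the following form of connected choice: given non-empty
rational intervals $I_n=[a_n,b_n]$ with $[0,1]\supseteq I_0\supseteq I_1\supseteq\dots$,
find a point of $I:=\bigcap_nI_n$. The next lemma is due to Brattka and
Gherardi \cite{BG11}. We include a proof.

\begin{lemma}[Nested intervals]
\label{lem:CC}
$\IVT\equivW\CC$.
\end{lemma}
\begin{proof}
Given $(I_n)_n$, we can compute on $[-1,2]$ the function
\[h(z):=\sum_{n=0}^\infty2^{-n}\bigl(\max(z-b_n,0)-\max(a_n-z,0)\bigr).\]
It is negative to the left of $I$, zero on $I$ and positive to the right of $I$.
Applying $\IVT$ to $g(x):=h(3x-1)$ shows $\CC\leqW\IVT$.

Conversely, given $g$, enumerate the rationals $v\in[0,1]$ with $g(v)\neq0$.
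Start with $[0,1]$. If the next $v$ is interior to the current interval, let it
replace the endpoint at which $g$ has the same sign as at $v$. Otherwise repeat the
interval. Then $g(a_n)g(b_n)<0$ for all $n$, so if $I$ is a point, it is a zero of
$g$. If $I$ is not a point, then $g$ vanishes at all rationals interior to $I$, and
hence on $I$. This shows $\IVT\leqW\CC$.
\end{proof}

We now prove Theorem~\ref{thm:main}(2), for arbitrary advice spaces. The use of
Baire's Theorem in such separations goes back to \cite{BG11}.

\begin{theorem}[Zeros]
\label{thm:IVT}
$\IVT\nleqW\PC_R$ for every $R\In\IN^\IN$ with a $\sigma$--finite Borel measure.
\end{theorem}
\begin{proof}
Otherwise $\CC$ has a Las Vegas machine over $R$. We replace the measure by a
probability measure with the same null sets. Read each sequence in
$\Sigma:=\{0,1,*\}^\IN$ as an input of $\CC$: starting from $[0,1]$, the symbol $0$
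passes to the left half of the current interval, $1$ passes to the right half, and
$*$ repeats the interval. This reading is continuous.

By Lemma~\ref{lem:limits} the sets $\{p\in\Sigma:s(p)\geq1/k\}$ are closed, and
they cover $\Sigma$. By Baire's Theorem there are a word $w$ and a number $k$ such
that $s\geq1/k$ on all extensions of $w$. Let $p:=w{*}{*}{*}\dots$, and let $J$ be
the interval reached after $w$. Choose $t\in J$ with $\nu_p(\{t\})=0$, and let
$q\in\{0,1\}^\IN$ bisect $J$ down to $t$. The inputs $p_n:=w\,{*}^nq$ converge to
$p$, and their only solution is $t$. Lemma~\ref{lem:limits} gives $s(p_n)\to0$,
which contradicts $s(p_n)\geq1/k$.
\end{proof}

For Theorem~\ref{thm:main}(3) we follow \cite{BGH15}: the first bit of the advice
guesses whether the interval is a single point.

\begin{proposition}[Jump]
\label{prop:jump}
$\IVT\leqW\WWKL'$.
\end{proposition}
\begin{proof}
Given an instance $(I_n)_n$ of $\CC$, compute a tree $U$ with $[U]=\rho^{-1}(I)$, and
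let $V_n:=\{v\in\{0,1\}^*:b_n-a_n<2^{-|v|}\}$. The trees with left subtree $U$ and
right subtree $V_n$ increase to a tree $T$. If $I$ has positive length, then $[U]$
has positive measure and the right subtree of $T$ is finite. If $I$ is a point, then
the right subtree is full. In both cases $[T]$ has positive measure. A path $0r$
yields $\rho(r)\in I$. A path $1r$ shows that $I$ is a point, which we can then compute
from $(I_n)_n$.
\end{proof}

Theorem~\ref{thm:IVT} and Proposition~\ref{prop:jump} also give
$\WWKL'\nleqW\PC_{\IN^\IN}$. This is one of three questions left open in
\cite{BGH15}. As we recall, they were answered by Bienvenu and Kuyper \cite{BK17}.
We have not been able to compare our argument with theirs, and we claim no priority
for the case of Baire space.

\section{Nash Equilibria}
\label{sec:NASH}

In this section we prove Theorem~\ref{thm:main}(1) and the accompanying separations.
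An instance of $\NASH$ consists of $m,n\geq1$ and matrices $A,B\in\IR^{m\times n}$.
A solution is a pair of probability vectors $x\in\IR^m$, $y\in\IR^n$ with
\[x^{\rm T}Ay\geq(Ay)_i\quad\mbox{and}\quad x^{\rm T}By\geq(x^{\rm T}B)_j
  \quad\mbox{for all $i,j$.}\]
Equivalently, every pure strategy in the support of $x$ or $y$ is a best response to
the other vector. Every finite game has an equilibrium \cite{Nas51}.

\subsection*{A Las Vegas Algorithm}

\begin{lemma}[Listing a field]
\label{lem:field}
Given $a\in\IR^N$, one can compute a sequence of reals that contains every element
of the field $\IQ(a)$.
\end{lemma}
\begin{proof}
List the numbers $P(a)Q(a)/\max(Q(a)^2,2^{-k})$ for all integer polynomials $P,Q$
and all $k\in\IN$. If $Q(a)\neq0$, then this equals $P(a)/Q(a)$ for large $k$.
\end{proof}

The polytope argument in the next proof is classical, see for instance \cite{Man64}.

\begin{theorem}[Nash equilibria]
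\label{thm:NASH}
$\NASH\leqW\WWKL$.
\end{theorem}
\begin{proof}
The equilibria lie in $[0,1]^{m+n}$ and are defined by finitely many non-strict
polynomial inequalities, so we can compute them as a closed set. Let $F$ be the field
generated by the entries of $A$ and $B$. By Lemma~\ref{lem:field} we can compute a
sequence that contains all of $F^{m+n}$. By Lemma~\ref{lem:candidates} it remains to
see that $F^{m+n}$ contains an equilibrium.

Take any equilibrium, and let $I,J$ be the supports of its two vectors. Consider all
pairs $(x,y)$ of probability vectors with supports contained in $I$ and $J$ such that
\[(Ay)_i\geq(Ay)_{i'}\quad\mbox{and}\quad(x^{\rm T}B)_j\geq(x^{\rm T}B)_{j'}
  \quad\mbox{for all $i\in I$, $j\in J$ and all $i',j'$.}\]
These pairs are equilibria, and they form a non-empty polytope given by linear
constraints over $F$. A vertex is the unique solution of a system of linear equations
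over $F$, so it lies in $F^{m+n}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. With two further classical facts
the argument covers any number of players, without cylindrical algebraic
decomposition. Tarski's transfer principle has been applied to equilibria before, to
obtain non-uniform computability, see \cite{HP08}.

\begin{corollary}[Crook and Pauly \cite{CP21}]
Nash equilibria of finite games with any number of players are Las Vegas computable.
\end{corollary}
\begin{proof}
Let $F$ be the field generated by the payoffs, and let $L$ be the real closed field
of all reals algebraic over $F$. By Tarski's transfer principle, a finite system of
polynomial inequalities over $L$ that is solvable in $\IR$ is solvable in $L$
\cite{BCR98}. So some equilibrium has all its coordinates in $L$. The complex roots
of a monic polynomial can be computed from its coefficients as an unordered tuple
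\cite{Spe69}, and hence so can their real parts in increasing order. Doing this for
all monic polynomials with coefficients from the list in Lemma~\ref{lem:field} gives a
sequence that contains $L$. Now apply Lemma~\ref{lem:candidates} as before.
\end{proof}

\subsection*{Two Separations}

For $t\in(0,1)$ let $A_t$ be the diagonal matrix with entries $1-t$ and $t$. In an
equilibrium of the zero-sum game $G_t:=(A_t,-A_t)$, the vector $x$ maximizes
$\min((1-t)x_1,tx_2)$ and $y$ minimizes $\max((1-t)y_1,ty_2)$. So the only equilibrium
is the pair $e_t$ with $x=y=(t,1-t)$. Positive multiples of $G_t$ have the same
equilibrium.

\begin{proposition}[No bound on the success probability]
$\NASH\nleqW\sWWKL$.
\end{proposition}
\begin{proof}
A reduction gives a machine with $s(p)>2^{-k(p)}$, where $k(p)$ is computed from a
finite prefix of $p$. We restrict it to $2\times2$ games. Let $p$ name the zero game,
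and choose $t$ with $\nu_p(\{e_t\})=0$. By \eqref{eq:open} the games $2^{-n}G_t$ have
names $p_n\to p$. Then $k(p_n)=k(p)$ for large $n$, but $s(p_n)\to0$ by
Lemma~\ref{lem:limits}.
\end{proof}

The last separation is derived in \cite{BGH15} from a statement on the product of
binary choice and all-or-unique choice. Kihara and Pauly \cite{KP19} gave a short
proof of that statement with the Recursion Theorem. We use the same two ingredients,
a real parameter and a bit that is revealed later, but work directly with games.

\begin{proposition}[Equilibria and zeros]
\label{prop:NASH-IVT}
$\NASH\nleqW\IVT$.
\end{proposition}
\begin{proof}
For $\alpha,\beta\geq0$ and $c\in\{0,1\}$ let $\Gamma(t,\alpha,\beta,c)$ be the game
$\alpha G_t$ in which the column player also announces a bit, and earns an extra
$\beta$ if this bit is $c$. If $\alpha>0$, then all equilibria lie in the closed set
$D_t$ of pairs with $x=(t,1-t)$. If $\beta>0$, then they lie in the closed set $C_c$ of
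pairs in which the bit $1$ has probability $c$. The sets $D_t$ are pairwise disjoint,
and so are $C_0,C_1$.

Suppose that $K,H$ witness $\NASH\leqW\CC$, and let $Z(p)$ be the intersection of the
intervals listed by $K(p)$. Say that $z$ \emph{forces} $C$ at $p$ if $z\in Z(p)$ and
$H(p,q)\in C$ for all names $q$ of $z$. For closed $C$ this passes to limits: if $z_n$
forces $C$ at $p_n$, where $z_n\to z$ and $p_n\to p$, then $z$ forces $C$ at $p$.
Indeed, $z\in Z(p)$ by continuity of $K$, and the condition on names follows from
\eqref{eq:open} and continuity of $H$.

Fix a name $p$ of the $2\times4$ zero game, and let $t\in(0,1)$. By \eqref{eq:open}
there are names $p_n\to p$ of $\Gamma(t,2^{-n},0,0)$, and names $p_{n,c,m}$ of
$\Gamma(t,2^{-n},2^{-m},c)$ that converge to $p_n$ as $m\to\infty$. Every point of
$Z(p_{n,c,m})$ forces $C_c$ at $p_{n,c,m}$. By compactness of $[0,1]$, some $z_{n,c}$
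forces $C_c$ at $p_n$. Passing to a subsequence, we may assume $z_{n,c}\to z_c$ for
both $c$. Then $z_c$ forces $C_c$ at $p$, so $z_0\neq z_1$.

A point $z$ strictly between $z_0$ and $z_1$ lies in the interval $Z(p_n)$ for all
large $n$, and so it forces $D_t$ at these $p_n$. Hence it forces $D_t$ at $p$. Thus for
each $t$ a whole open interval of points forces $D_t$ at $p$. These are uncountably many
pairwise disjoint intervals, which is impossible.
\end{proof}

Since $\NASH\leqW\WWKL\leqW\PC_{\IN\times2^\IN}$, Theorem~\ref{thm:IVT} and
Proposition~\ref{prop:NASH-IVT} give the following.

\begin{corollary}[Incomparability]
$\IVT$ is Weihrauch incomparable with each of $\NASH$, $\WWKL$ and
$\PC_{\IN\times2^\IN}$.
\end{corollary}

\section{Conclusions}

We can now answer the opening question. A game determines a countable list that
contains a solution, and a machine can give positive probability to every member of
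that list. For zeros, any finite amount of information about a suitable input still
leaves a whole interval of points, each of which may turn out to be the only solution.
A machine can give positive probability to only countably many of them. All our
separations use only continuity, so they also hold for the topological version of
Weihrauch reducibility.

We have not reproved the Independent Choice Theorem of \cite{BGH15}. It is not needed
here, and its proof is already a single application of Fubini's Theorem. Our method
also bypasses, and does not recover, the finer classifications of $\NASH$ in
\cite{Pau10,CP21}.

\end{document}
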